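# Strichartz estimates for separable rough coefficients: the optimal Schrödinger loss, and lossless wave estimates below Lipschitz regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey and Schippa proved Strichartz estimates for sums of one-dimensional elliptic operators with Lipschitz coefficients, with no loss for the wave equation and a loss of $1/p$ derivatives for the Schrödinger equation. We show that for $C^{0,s}$ coefficients the optimal Schrödinger loss is $\frac1p(2-\frac{4s}3)$, up to the endpoint, in every dimension. For Lipschitz coefficients this is $\frac2{3p}$. The wave estimates hold without loss for $s\ge3/4$ in every dimension, and for $s>1/2$ in dimensions two and three. The threshold $1/2$ is sharp in dimension three, and $3/4$ is the sharp dimension-free threshold. We also prove global estimates for all coefficients of bounded variation, with no smallness condition.

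## 1. Introduction

Let $a_1,\dots,a_{2d}$ be functions on $\mathbb R$ that are bounded above and below by positive constants, and let
$$L=-\sum_{j=1}^d a_{j+d}(x_j)\,\partial_j\big(a_j(x_j)\partial_j\big).$$
This operator is self-adjoint and nonnegative on $L^2(\prod_j a_{j+d}^{-1}\,dx)$. The operator in [FS] is a diagonal matrix with two entries of this form. Put $\|f\|_{H^r_L}=\|(1+L)^{r/2}f\|_2$. The form domain of $L$ is $H^1$, so $H^r_L=H^r$ for $0\le r\le1$. We write $C^{0,1}$ for the Lipschitz class.

Let $2\le p\le\infty$, $2\le q<\infty$ and $\gamma=\frac12-\frac1q$. We study the estimates
$$\|e^{itL}f\|_{L^p([0,1];L^q)}\lesssim\|f\|_{H^r_L},\qquad \tfrac2p=d\gamma,\tag{S$_r$}$$
$$\|e^{it\sqrt L}f\|_{L^p([0,1];L^q)}\lesssim\|f\|_{H^r_L},\qquad \tfrac2p=(d-1)\gamma,\quad d\ge2.\tag{W$_r$}$$
Such pairs $(p,q)$ are called admissible. For constant coefficients the optimal values are $r=0$ in (S$_r$) and
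$$r=\rho:=d\gamma-\tfrac1p=\tfrac{d+1}2\gamma$$
in (W$_r$).

### Previous results

The best results known to us for this class are due to Frey and Schippa [FS]. They place the derivatives on the solution, and their proofs pass to powers of $L$, as used here.

* For Lipschitz coefficients, (W$_\rho$) and (S$_{1/p}$) hold [FS, Theorem 1.1].
* For divergence form coefficients in $\dot B^s_{\infty,1}$ with $s<1$, the wave estimates hold with a loss of $(1-s)/p$ derivatives [FS, Theorem 1.7].
* Global lossless estimates hold if $a_{j+d}=1$ and $\operatorname{Var}(\log a_j)<2\pi$ [FS, Theorem 1.3 and §4.1]. The constant $2\pi$ is sharp for the one-dimensional bound of Beli, Ignat and Zuazua [BIZ] on which that proof rests.

Frey and Mesfun [FM] recently allowed time-dependent factors in the wave equation, still assuming Lipschitz regularity and small variation. For $d=1$ and $q<\infty$, Burq and Planchon [BP] proved global Schrödinger estimates for all BV coefficients. Without the separable structure, $C^{0,s}$ coefficients cost $\frac1p\frac{2-s}{2+s}$ derivatives for the wave equation [Ta, ST].

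### New results

Let $0<s\le1$.

**Theorem 1.** *Let $d\ge1$ and $a_i\in C^{0,s}$. Then* (S$_r$) *holds for all admissible pairs and all*
$$r>\frac1p\Big(2-\frac{4s}3\Big).$$

**Theorem 2.** *Let $d\ge2$, $a_i\in C^{0,s}$ and*
$$s_d=\max\Big\{\frac12,\ \frac{3(d-1)}{4d}\Big\}.$$
*If $s>s_d$, the lossless estimate* (W$_\rho$) *holds for all admissible pairs. If $s\le s_d$, then* (W$_r$) *holds for all $r>\rho+\frac1p(1-s/s_d)$.*

**Theorem 3.** *For every $d$ and $s$ there is an elliptic $a\in C^{0,s}$ such that the following hold for $L=-\sum_j\partial_ja(x_j)\partial_j$, all admissible pairs and all $r\ge0$.*

1. (S$_r$) *implies $r\ge\frac1p(2-\frac{4s}3)$.*
2. (W$_r$) *implies $r\ge\rho+\frac1p-s$.*
3. *If $s<3/4$, then* (W$_r$) *implies $r\ge\rho+\frac1p\big(\frac{d-2}{d-1}-\frac{4s}3\big)$.*

**Theorem 4.** *Let all $a_i$ have finite total variation on $\mathbb R$, of any size. Then for the respective admissible pairs*
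$$\|e^{itL}f\|_{L^p(\mathbb R;L^q)}\lesssim\|f\|_2,\qquad \|e^{it\sqrt L}f\|_{L^p(\mathbb R;L^q)}\lesssim\|L^{\rho/2}f\|_2 .$$
*The first estimate also holds for $(d,p,q)=(1,4,\infty)$. Moreover, for $d\ge2$, $q\ge\frac{2(d+1)}{d-1}$ and $0<\delta\le\lambda$,*
$$\|\mathbf 1_{[\lambda,\lambda+\delta]}(\sqrt L)\|_{2\to q}\lesssim\delta^{1/2}\lambda^{d\gamma-1/2}.$$

The last estimate has the full Stein–Tomas range. In [FS, Proposition 5.1] it is obtained for $q\ge\frac{2d}{d-2}$ and small variation.

By Theorem 3, Theorem 1 is optimal up to the endpoint for every $d$, $s$ and $(p,q)$. For waves, let $s_d^*$ be the infimum of those $s$ for which (W$_\rho$) holds for all $C^{0,s}$ coefficients and all admissible pairs. Previously one knew $s_d^*\le1$. Theorems 2 and 3 give
$$\tfrac14\le s_2^*\le\tfrac12,\qquad s_3^*=\tfrac12,\qquad \frac34\cdot\frac{d-2}{d-1}\le s_d^*\le\frac34\cdot\frac{d-1}d\quad(d\ge4).$$
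For $d=3$ and $s<1/2$, the factor $1-2s$ in the loss cannot be lowered uniformly in $p$. We do not determine $s_d^*$ for $d\ne3$, and we leave open the endpoint values of $r$ in the estimates with loss.

### Method

We prove no dispersive estimate for $L$. Instead, we transfer flat estimates to $L$ at those frequencies where the one-dimensional transfer matrices are plane waves times Schur multipliers. For BV coefficients every frequency has this property. For Hölder coefficients the exceptional frequencies have small measure and obey an improved Bernstein inequality.

The use of Plancherel's theorem to control exceptional energies comes from one-dimensional spectral theory [DK, CK]. The dyadic arguments are of Rademacher–Menshov and Young type. The counterexample uses resonant potentials of Wigner–von Neumann type, as in [Si, CZ]. Here we trap many modes at once, with energies in an arithmetic progression.

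## 2. Preliminaries

### Normal form

The bi-Lipschitz change of variables $dy_j=(a_ja_{j+d})^{-1/2}dx_j$ gives
$$L=\sum_jH_j,\qquad H_j=-Z_j^{-1}\partial_jZ_j\partial_j,\qquad Z_j=e^{2\phi_j}=(a_j/a_{j+d})^{1/2},$$
acting on $L^2(\prod_j Z_j\,dy)$. Each $\phi_j$ is bounded, and it lies in $C^{0,s}$ or BV when the coefficients do. Put $K_j=\sqrt{H_j}$ and $K=(K_1,\dots,K_d)$. The *spectrum* of a function means its joint spectral support for these commuting operators.

The substitution $dx=Z\,dy$ turns $H$ into $-\partial_xZ^2\partial_x$. Hence $e^{-tL}$ satisfies Gaussian upper bounds [Ar]. These imply
$$\|\mathbf 1_{[0,\lambda]}(\sqrt L)\|_{2\to q}\lesssim\lambda^{d\gamma}.$$
By the spectral multiplier theorem [DOS] and Khinchin's inequality, they also imply
$$\|f\|_q^2\lesssim\sum_{\lambda\in2^{\mathbb Z}}\|\psi(\sqrt L/\lambda)f\|_q^2\qquad(2\le q<\infty)$$
for a smooth dyadic partition of unity $\psi$. Since $p\ge2$, it suffices to prove the Strichartz estimates for data with spectrum in $\{\lambda/2\le|k|\le2\lambda\}$. In Theorems 1 and 2 we may assume that $\lambda$ is large and $\gamma>0$.

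### Flat estimates

We use the averaged norm
$$\|u\|_{[\tau]}=\tau^{-1/p}\|u\|_{L^p([0,\tau];L^q)}.$$
If a bound $\|u\|_{[\tau]}\le A\|f\|_2$ holds on a flow-invariant space of data, then time translation gives $\|u\|_{[\tau']}\le2A\|f\|_2$ for all $\tau'\ge\tau$.

On $\mathbb R^n$ let $\mathcal E_\Phi g(t,y)=\int e^{i(y\cdot\xi+t\Phi(\xi))}g(\xi)\,d\xi$. By Keel–Tao [KT] and Hölder's inequality in time, a kernel bound $D|t|^{-\theta}$ yields $\|\mathcal E_\Phi g\|_{[\tau]}\lesssim(D\tau^{-\theta})^\gamma\|g\|_2$ whenever $\theta\gamma\le1/p$. Thus for $\Phi=|\xi|^2/\lambda$,
$$\|\mathcal E_\Phi g\|_{[\tau]}\lesssim(\lambda/\tau)^{n\gamma/2}\|g\|_2\qquad\text{if } n\gamma\le2/p.\tag{2.1}$$

For $\Phi=\sqrt{M^2+|\xi|^2}$, the kernel smoothly localized to $\Phi\sim\lambda$ obeys the standard wave and Klein–Gordon bounds
$$\lambda(\lambda/|t|)^{(n-1)/2}\quad\text{and}\quad(\lambda/M)(\lambda/|t|)^{n/2};$$
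see [GPW] and rescale. For $g$ supported where $\Phi\sim\lambda$ we therefore have, uniformly in $M$,
$$\|\mathcal E_\Phi g\|_{[\tau]}\lesssim\big[\lambda(\lambda/\tau)^{(n-1)/2}\big]^\gamma\|g\|_2\qquad\text{if }(n-1)\gamma\le2/p,\tag{2.2}$$
$$\|\mathcal E_\Phi g\|_{[\tau]}\lesssim\big[(\lambda/M)(\lambda/\tau)^{n/2}\big]^\gamma\|g\|_2\qquad\text{if }n\gamma\le2/p.\tag{2.3}$$

### A first order system

Work in one variable. The operator $K$ is injective and $\|Kf\|^2=\int|f'|^2Z\,dy$. So $\mathcal R=\partial K^{-1}$ extends to an isometry of $L^2(Z\,dy)$. For $f\in D(K)$ we have
$$f'=\mathcal RKf,\qquad (Z\mathcal Rf)'=-ZKf.$$
The second identity is immediate for $f=Kg$ with $g\in D(H)$, and it extends by density. Hence the $L^2$-bounded operator $Ef=(f,Z\mathcal Rf)^T$ satisfies
$$(Ef)'=\mathcal A\,EKf,\qquad \mathcal A=\begin{pmatrix}0&Z^{-1}\\-Z&0\end{pmatrix}.$$
If $Y_k$ is an invertible matrix solution of $Y_k'=k\mathcal AY_k$, it follows that
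$$(Y_k^{-1}Ef)'=Y_k^{-1}\mathcal A\,E(K-k)f.\tag{2.4}$$
In several variables we use $E=\bigotimes_j E_j$ and $Y_\xi(y)=\bigotimes_j Y_{\xi_j}(y_j)$. Then (2.4) holds in each variable, and $f$ is the first component of $Ef$.

## 3. Transference

The *Schur norm* of a function $F(y,k)$ is the infimum of
$$\sup_y\|\alpha(y)\|_{\ell^2}\,\sup_k\|\beta(k)\|_{\ell^2}$$
over all measurable representations $F(y,k)=\sum_m\alpha_m(y)\beta_m(k)$. This norm dominates the supremum norm. It is submultiplicative under products and tensor products.

A Borel set $G\subset[0,\infty)$ is **tame** on an interval $I$ if there are solutions $Y_k$, $k\in G$, with $\det Y_k=1$ such that on $I\times G$ every entry of $Y_k(y)$ has the form
$$e^{iky}F_+(y,k)+e^{-iky}F_-(y,k),$$
where $F_\pm$ have Schur norm at most $C$. The constant $C$ will always be independent of $I$. Tameness implies $|Y_k^{\pm1}|\lesssim1$ on $I$. It passes to subintervals, and to the union of two tame sets with constant $2C$.

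Dyadic intervals are half-open, and a hat denotes the dyadic parent. A **cutoff of scale** $\ell\in2^{\mathbb Z}$ is an operator
$$P=\sum_{|I|=\ell}\ \sum_{|\omega|=1/(2\ell)}\epsilon_{I,\omega}\,\mathbf 1_I(y)\,\mathbf 1_\omega(K),\qquad|\epsilon_{I,\omega}|\le1,$$
with $I\subset\mathbb R$ and $\omega\subset[0,\infty)$ dyadic, subject to the following condition. For each $I$ there is a set $G_I$, tame on $I$, such that
$$|\hat\omega\cap G_I|\ge|\hat\omega|/4\quad\text{whenever }\epsilon_{I,\omega}\ne0.$$

**Proposition 5.** *Let $2\le p,q\le\infty$, and let $P_1,\dots,P_n$ be cutoffs of scales $\ell_1,\dots,\ell_n$ in $n$ different variables. Let $\Sigma\subset[0,\infty)^n$ be bounded and Borel, and let $\Phi$ be real and continuous. Say that $\xi$ is near $k$ if $|\xi_j-k_j|<1/\ell_j$ for all $j$. Let $\Sigma^*$ be the set of points near some point of $\Sigma$. Assume:*

* *(a) $|\Phi(\xi)-\Phi(k)|\lesssim1/\tau$ whenever $\xi$ is near $k\in\Sigma$;*
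* *(b) $\|\mathcal E_\Phi g\|_{[\tau]}\le A\|g\|_2$ for all $g$ supported in $\Sigma^*$.*

*Then for $f=\mathbf 1_\Sigma(K)f$,*
$$\|(P_1\otimes\dots\otimes P_n)e^{it\Phi(K)}f\|_{[\tau]}\lesssim A\|f\|_2.$$
*The constant depends only on $n$, the ellipticity and tameness constants, and the constant in (a).*

*Proof.* Fix a dyadic box $Q=\prod_j I_j$ with $|I_j|=\ell_j$. Put $G=\Sigma^*\cap\prod_j G_{I_j}$ and $\|u\|_Q=\|\mathbf 1_Qu\|_{[\tau]}$.

*Step 1: constant amplitudes.* For $c\in L^2(G;\mathbb C^{2^n})$ we claim that
$$\Big\|\int_Ge^{it\Phi(\xi)}Y_\xi(y)c(\xi)\,d\xi\Big\|_Q\lesssim A\|c\|_2.\tag{3.1}$$
Each entry of $Y_\xi(y)$ is a sum of $2^n$ terms $e^{i\xi\cdot\tilde y}\sum_m\alpha_m(y)\beta_m(\xi)$. Here $\tilde y=(\pm y_1,\dots,\pm y_n)$, and $\alpha,\beta$ are bounded in $\ell^2$. Such a term contributes at most
$$C\Big(\sum_m|\mathcal E_\Phi(\beta_mc)(t,\tilde y)|^2\Big)^{1/2}.$$
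Since $p,q\ge2$, Minkowski's inequality and (b) give (3.1).

*Step 2: variable amplitudes.* For $h\in H^1(0,1)$,
$$h(x)=\int_0^1h(x')\,dx'+\int_0^1(x'-\mathbf 1_{x'>x})h'(x')\,dx'.$$
Apply this in each coordinate of $z=(t,y)\in[0,\tau]\times Q$. With $D=(\tau\partial_t,\ell_1\partial_1,\dots,\ell_n\partial_n)$ we get
$$c(\xi,z)=\sum_{\alpha\in\{0,1\}^{n+1}}\operatorname{avg}_{z'}\,h_\alpha(z,z')D^\alpha c(\xi,z'),\qquad|h_\alpha|\le1.$$
Using (3.1) for each fixed $z'$, we obtain
$$\Big\|\int_Ge^{it\Phi(\xi)}Y_\xi(y)c(\xi,t,y)\,d\xi\Big\|_Q^2\lesssim A^2\sum_\alpha\operatorname{avg}_{z'}\|D^\alpha c(\cdot,z')\|_2^2.\tag{3.2}$$

*Step 3: the solution.* Let $\omega=\prod_j\omega_j$ run over the dyadic boxes with $|\omega_j|=1/(2\ell_j)$ that meet $\Sigma$. Put
$$\hat\omega=\prod_j\hat\omega_j,\qquad \epsilon_{Q,\omega}=\prod_j\epsilon_{I_j,\omega_j},\qquad u_\omega=e^{it\Phi(K)}\mathbf 1_\omega(K)f.$$
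The boxes $\hat\omega$ lie in $\Sigma^*$, have volume $1/|Q|$, and overlap at most $2^n$ times. Define
$$c(\xi,t,y)=\sum_{\omega:\,\epsilon_{Q,\omega}\ne0}\epsilon_{Q,\omega}\frac{\mathbf 1_{\hat\omega\cap G}(\xi)}{|\hat\omega\cap G|}\,e^{-it\Phi(\xi)}Y_\xi(y)^{-1}Eu_\omega(t,y).$$
The integral in (3.2) then equals $\sum_\omega\epsilon_{Q,\omega}Eu_\omega$. On $Q$, its first component is $U:=(\bigotimes_j P_j)e^{it\Phi(K)}f$.

By (2.4) and the bound $|\hat\omega\cap G|\ge4^{-n}/|Q|$,
$$|D^\alpha c|^2\lesssim|Q|^2\sum_\omega\mathbf 1_{\hat\omega}(\xi)\,|EM_{\alpha,\xi}u_\omega|^2,$$
where
$$M_{\alpha,\xi}=\big(\tau(\Phi(K)-\Phi(\xi))\big)^{\alpha_0}\prod_j\big(\ell_j(K_j-\xi_j)\big)^{\alpha_j}.$$
Consequently
$$\|U\|_Q^2\lesssim A^2\sum_{\alpha,\omega}\operatorname{avg}_{\xi\in\hat\omega}\operatorname{avg}_{t\in[0,\tau]}\|EM_{\alpha,\xi}u_\omega(t)\|_{L^2(Q)}^2.$$

The functions on the right do not depend on $Q$. Since $p,q\ge2$, we have $\|U\|_{[\tau]}^2\le\sum_Q\|U\|_Q^2$. By (a), $\|EM_{\alpha,\xi}u_\omega(t)\|_2\lesssim\|\mathbf 1_\omega(K)f\|_2$ for $\xi\in\hat\omega$. Summing over $Q$ and then over $\omega$ finishes the proof. ∎

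**Corollary 6.** *Let $P$ be a cutoff of scale $\ell$. Suppose that for each $I$, at most $N$ intervals $\omega$ meeting $[0,\mu]$ have $\epsilon_{I,\omega}\ne0$. Then*
$$\|P\mathbf 1_{[0,\mu]}(K)\|_{2\to q}\lesssim(N/\ell)^\gamma.$$

*Proof.* For $q=2$, use Proposition 5 with $\Phi=0$.

For $q=\infty$, suppose $\epsilon_{I,\omega}\ne0$. Choose $k\in\hat\omega\cap G_I$ and put $W=Y_k^{-1}E\mathbf 1_\omega(K)f$. By (2.4),
$$\sup_I|\mathbf 1_\omega(K)f|\lesssim\sup_I|W|\lesssim\ell^{-1/2}\big(\|W\|_{L^2(I)}+\ell\|W'\|_{L^2(I)}\big)\lesssim\ell^{-1/2}\|\mathbf 1_\omega(K)f\|_2.$$
Cauchy–Schwarz in $\omega$ gives the bound $(N/\ell)^{1/2}$. Now interpolate. ∎

### Proof of Theorem 4

Put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad N=\operatorname{diag}(e^\phi,e^{-\phi}),\qquad\text{so that}\quad N\mathcal AN^{-1}=J.$$
Let $\phi\in BV$ be right-continuous. We show that $[0,\infty)$ is tame on every interval $I=[y_0,y_1)$.

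Normalize $Y_k(y_0)=1$ and set $V_k=e^{-kyJ}NY_k$. The product rule gives
$$V_k(y)=N(y_0)+\int_{(y_0,y]}e^{-kzJ}\,dN(z)\,Y_k(z).\tag{3.3}$$
Let $\mathfrak m$ be the total variation measure of $N$. Since $Y_k$ is continuous, taking left limits gives
$$|Y_k(y)|\le C+C\int_{(y_0,y)}|Y_k|\,d\mathfrak m.$$
Gronwall's inequality for measures bounds $Y_k$ uniformly in $k$ and $I$.

Each entry of the integral in (3.3) is therefore the $L^2(\mathfrak m)$ pairing of $\mathbf 1_{(y_0,y]}$ with a uniformly bounded function that depends on $k$ but not on $y$. Expanding in an orthonormal basis bounds its Schur norm. Since $Y_k=N^{-1}e^{kyJ}V_k$, tameness follows.

The identity is thus a cutoff of every scale. Given a bounded $\Sigma$ and any $\tau$, condition (a) holds with constant $1$ once the scales are large enough. We apply Proposition 5 with three choices of flat estimate:

* the Schrödinger Strichartz estimate, including $(4,\infty)$ for $d=1$, with any bounded $\Sigma$;
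* the wave estimate (2.2) with $M=0$, with $\Sigma=\{\lambda/2\le|k|\le2\lambda\}$;
* the Stein–Tomas bound $\|\hat g\|_q\lesssim\delta^{1/2}\lambda^{d\gamma-1/2}\|g\|_2$ for $g$ supported in $\{||\xi|-\lambda|\le2\delta\}$, with $\Phi=0$ and $\Sigma=\{\lambda\le|k|\le\lambda+\delta\}$.

In the first two cases, multiply by $\tau^{1/p}$, translate in time and let $\tau\to\infty$. Density completes the first case, and the Littlewood–Paley inequality completes the second. ∎

## 4. Tame sets for Hölder coefficients

For $I=[y_0,y_1)$ let $\mathcal D_m$ be its partition into $2^m$ equal intervals. For a bounded matrix function $B$ on $I$, put
$$v_m(B)^2=\sum_{I'\in\mathcal D_m}\Big|\int_{I'}B\Big|^2.$$
Write $V[I']$ for the increment of a function $V$ across $I'$.

**Lemma 7.** *Let $0<\eta\le1/4$ and $0<2\delta\le2^\eta-1$. Suppose that $v_m(B)\le\delta2^{-\eta m}$ for all $m\ge0$. Then the solution of $V'=BV$, $V(y_0)=1$, satisfies*
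$$\sup_I|V|\le3,\qquad|V(y_1)-1|\le2\delta,\qquad\sum_{I'\in\mathcal D_m}|V[I']|^2\le36\,\delta^22^{-2\eta m}.$$

*Proof.* Write the propagator across $I'$ as $M_{I'}=1+\int_{I'}B+R_{I'}$, and put $r_m=\sum_{\mathcal D_m}|R_{I'}|$. If $I_\pm$ are the two halves of $I'$, then $M_{I'}=M_{I_+}M_{I_-}$. Hence
$$R_{I'}=R_{I_+}+R_{I_-}+(M_{I_+}-1)(M_{I_-}-1),$$
and so
$$r_m\le r_{m+1}+\tfrac12(v_{m+1}+r_{m+1})^2.$$

Since $B$ is bounded, $r_m=O(2^{-m})$. So $r_m\le\delta2^{-\eta m}$ for large $m$. If this inequality holds for $m+1$, then
$$r_m\le\delta2^{-\eta(m+1)}(1+2\delta)\le\delta2^{-\eta m}.$$
It therefore holds for all $m$, and
$$\Big(\sum_{\mathcal D_m}|M_{I'}-1|^2\Big)^{1/2}\le2\delta2^{-\eta m}.$$

The binary expansion of $(y-y_0)/|I|$ splits $[y_0,y)$ into consecutive intervals, at most one from each $\mathcal D_m$ with $m\ge1$. Thus
$$|V(y)|\le\prod_{m\ge1}(1+2\delta2^{-\eta m})\le e.$$
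The other two claims follow from the last two displays. ∎

**Proposition 8.** *Let $\phi\in C^{0,s}$ be bounded and let $0<\varepsilon\le1$. There is $c>0$ such that every interval $I$, of any length $\ell$, has a tame set $G_I$ with the following properties for all $\mu\ge1$:*
$$|[0,\mu]\setminus G_I|\lesssim\ell\mu^{2-2s}(\ell\mu)^\varepsilon,\qquad\text{and}\qquad[0,\mu]\subset G_I\ \text{ if }\ \ell\mu^{1-s}\le c.$$
*All constants are independent of $I$.*

*Proof.* Put $\Lambda_1=[0,1]$, and $\Lambda_\mu=(\mu/2,\mu]$ for $\mu=2,4,\dots$. Let $\phi_\mu$ be a mollification of $\phi$ at scale $1/\mu$, and set
$$\theta=2(\phi-\phi_\mu),\qquad h=\mu^{1-s},\qquad N_\mu=\operatorname{diag}(e^{\phi_\mu},e^{-\phi_\mu}).$$
Then $|\theta|\lesssim\mu^{-s}$ and $|\phi_\mu'|\lesssim h$.

The matrices $S_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $S_3=\operatorname{diag}(1,-1)$ anticommute with $J$, and
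$$N_\mu\mathcal AN_\mu^{-1}=J\cosh\theta-S_1\sinh\theta.$$
For $k\in\Lambda_\mu$ we may therefore take $Y_k=N_\mu^{-1}e^{kyJ}V_k$, where $V_k'=B_kV_k$, $V_k(y_0)=1$ and
$$B_k=k(\cosh\theta-1)J+(\phi_\mu'S_3-k\sinh\theta\,S_1)e^{2kyJ}.$$
Note that $\det Y_k=1$. Let $\eta=\varepsilon/8$ and $2\delta=2^\eta-1$, and define
$$G_I=\{k\ge0:\ v_m(B_k)\le\delta2^{-\eta m}\text{ for all }m\ge0\}.$$

*Tameness.* Let $\chi_{I'}(y)=1$ if $I'$ occurs in the binary splitting of $[y_0,y)$, and $\chi_{I'}(y)=0$ otherwise. Then
$$V_k(y)=1+\sum_{m\ge1}\sum_{I'\in\mathcal D_m}\big(2^{-\eta m/2}\chi_{I'}(y)\big)\big(2^{\eta m/2}V_k[I']\big).$$
The first factors are bounded in $\ell^2$ uniformly in $y$. By Lemma 7, so are the second factors, uniformly in $k\in G_I$. The function
$$\sum_\mu\mathbf 1_{\Lambda_\mu}(k)N_\mu^{-1}(y)=N^{-1}(y)+\sum_\mu\mathbf 1_{\Lambda_\mu}(k)\,(N_\mu^{-1}-N^{-1})(y)$$
also has bounded Schur norm, because $|N_\mu^{-1}-N^{-1}|\lesssim\mu^{-s}$. So $G_I$ is tame.

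*Measure.* For $k\in\Lambda_\mu$ we have $|B_k|\lesssim h$, and hence $v_m(B_k)\lesssim h\ell2^{-m/2}$. The $m$-th condition can therefore fail only if $2^m\le(Ch\ell)^4$. No such $m$ exists when $h\ell$ is small, which proves the second assertion.

Suppose that $h^2\ell\le\mu$. The first term of $B_k$ is $O(h^2/\mu)$. Plancherel's theorem, applied to the other two terms, gives
$$\int_{\Lambda_\mu}\Big|\int_{I'}B_k\Big|^2dk\lesssim\frac{h^4|I'|^2}\mu+h^2|I'|\lesssim h^2|I'|.$$
Thus $\int_{\Lambda_\mu}v_m(B_k)^2\,dk\lesssim h^2\ell$. By Chebyshev's inequality,
$$|\Lambda_\mu\setminus G_I|\lesssim\sum_{2^m\le(Ch\ell)^4}2^{2\eta m}h^2\ell\lesssim h^2\ell\,(h\ell)^\varepsilon.$$

If $h^2\ell>\mu$, then $h\ell>1$ and the same bound follows from $|\Lambda_\mu|\le\mu$. Finally, use $h\le\mu$ and sum over dyadic $\mu$. ∎

## 5. Proofs of Theorems 1 and 2

### A decomposition by scales

Fix a large $\lambda$, and work first in one variable with the sets $G_I$ of Proposition 8. For dyadic intervals with $|I||\omega|=1$, put $g(I,\omega)=1$ if $|\omega\cap G_I|\ge|\omega|/2$, and $g(I,\omega)=0$ otherwise. Define
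$$\Pi_\ell=\sum_{|I|=\ell,\ |\omega|=1/\ell}g(I,\omega)\,\mathbf 1_I\,\mathbf 1_\omega(K).$$
This is a cutoff of scale $\ell$.

Choose a dyadic $\ell_0\sim\lambda^{s-1}$ with $\ell_0(4\lambda)^{1-s}\le c$. Since $1/\ell_0\ll\lambda$, the operator $\Pi_{\ell_0}$ is the identity on functions with spectrum in $[0,2\lambda]$. For a dyadic $T\in[\ell_0,\lambda]$ we have, on such functions,
$$1=\sum_{\ell_0\le\ell\le T}P_\ell,\qquad P_T=\Pi_T,\qquad P_\ell=\Pi_\ell-\Pi_{2\ell}\quad(\ell<T).\tag{5.1}$$

For $\ell<T$ the coefficients of $P_\ell$ are $\epsilon_{I,\omega}=g(I,\hat\omega)-g(\hat I,\omega)$. If a coefficient is nonzero, one of these two values is $1$ and the other is $0$.

* The value $1$ shows that $P_\ell$ is a cutoff of scale $\ell$, with tame sets $G_I\cup G_{\hat I}$.
* The value $0$ shows that at least a quarter of $\hat\omega$ lies outside $G_I\cap G_{\hat I}$.

Let $\lambda^{1-s}\le\mu\le4\lambda$, so that $1/\ell\lesssim\mu$. By Proposition 8, for each $I$ the number of nonzero coefficients with $\omega$ meeting $[0,\mu]$ is $O(\lambda^{2\varepsilon}\ell^2\mu^{2-2s})$. Corollary 6 gives
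$$\|P_\ell\mathbf 1_{[0,\mu]}(K)\|_{2\to q}\lesssim\lambda^\varepsilon(\ell\mu^{2-2s})^\gamma\qquad(\ell<T).\tag{5.2}$$

Applying (5.1) in every variable splits $e^{it\Phi(K)}f$ into $O(\log^d\lambda)$ terms
$$U=(P_{\ell_1}\otimes\dots\otimes P_{\ell_d})e^{it\Phi(K)}f.$$
We estimate each term by using (5.2) in some variables and Proposition 5 in the others.

Let $\mathcal B\subset\{j:\ell_j<T\}$. Suppose that on the spectrum of $f$ we have $k_j\le\mu_j$ for $j\in\mathcal B$, where $\mu_j\in[\lambda^{1-s},4\lambda]$. Suppose also that for every fixed value of $(k_j)_{j\in\mathcal B}$, hypotheses (a) and (b) hold in the remaining variables, with the same $\tau\le T$ and the same $A$. If no variables remain, take $A=1$. Then
$$\|U\|_{[T]}\lesssim\lambda^{d\varepsilon}A\prod_{j\in\mathcal B}(\ell_j\mu_j^{2-2s})^\gamma\,\|f\|_2.\tag{5.3}$$

To prove this, note that (5.2) tensorizes by Minkowski's inequality. It replaces the $L^q$ norm in the variables of $\mathcal B$ by an innermost $L^2$ norm. Represent $(K_j)_{j\in\mathcal B}$ as multiplication operators by the spectral theorem. Since $p,q\ge2$, the $L^2$ norm can be moved outside. Proposition 5 then applies on each fibre, and time translation passes from $[\tau]$ to $[T]$.

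Both proofs use the numbers
$$\ell_*=\lambda^{4s/3-1},\qquad w=\lambda^{1-2s/3},\qquad\text{for which}\quad\ell_*\lambda^{2-2s}=(\lambda/\ell_*)^{1/2}=w.\tag{5.4}$$

### Proof of Theorem 1

Take $\Phi(k)=|k|^2/\lambda$, $\tau=T\sim\ell_*$, $\mu_j=2\lambda$ and $\mathcal B=\{j:\ell_j<T\}$. The remaining variables have scale $T$ and $|\nabla\Phi|\lesssim1$, so (a) holds. By (2.1), (5.3) and (5.4), every term satisfies
$$\|U\|_{[T]}\lesssim\lambda^{d\varepsilon}w^{d\gamma}\|f\|_2.$$
Since $T\le\lambda$ and $d\gamma=2/p$,
$$\|e^{itL}f\|_{L^p([0,1];L^q)}=\|e^{itL/\lambda}f\|_{[\lambda]}\lesssim\lambda^{(d+1)\varepsilon}\lambda^{\frac1p(2-\frac{4s}3)}\|f\|_2.$$
As $\varepsilon$ is arbitrary, the theorem follows. ∎

### Proof of Theorem 2

Since $s_d<3/4$, we may assume $s<3/4$. Fix $\sigma\ge0$ with
$$1-s/s_d<\sigma<1-4s/3.$$
If $s>s_d$, take $\sigma=0$. Otherwise take $\sigma$ as close to $1-s/s_d$ as required. Let $T$ be the largest power of two not exceeding $\lambda^{-\sigma}$, so that $\ell_*<T\le1$. Put
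$$\nu=(\lambda/T)^{1/2},\qquad\mathcal V=\lambda\nu^{d-1}.$$
Since $\mathcal V^\gamma\sim\lambda^{\rho+\sigma/p}$, it suffices to prove
$$\|e^{it\sqrt L}f\|_{[T]}\lesssim\mathcal V^\gamma\|f\|_2.$$

The definition of $s_d$ gives $\sigma>1-2s$ and $\sigma>1-\frac{4ds}{3(d-1)}$. Hence $\max(\lambda^{1/2},\lambda^{1-s})\le\nu\le\lambda$, and there is $\kappa>0$ such that
$$T\mu^{1-2s}\lesssim\lambda^{-\kappa}\quad(\nu\le\mu\le4\lambda),\qquad\qquad w^d\lesssim\lambda^{-\kappa}\mathcal V.\tag{5.5}$$

*The main term.* If all $\ell_j=T$, apply Proposition 5 directly, using (2.2) with $n=d$ and $M=0$. This gives $\|U\|_{[T]}\lesssim\mathcal V^\gamma\|f\|_2$, with no factor $\lambda^\varepsilon$.

*The other terms.* Suppose some $\ell_j<T$. Split $f$ into $O(\log^d\lambda)$ spectral pieces, indexed by $\mu_j\in\{\nu,2\nu,4\nu,\dots\}$ with $\mu_j\le4\lambda$. On a piece we have $k_j\le\mu_j$, and also $k_j>\mu_j/2$ unless $\mu_j=\nu$. Define
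$$\tau_j=\min\{T,\ 4\ell_j\lambda/\mu_j\}.$$
For a nonempty $\mathcal B\subset\{j:\ell_j<T\}$, put
$$n=d-|\mathcal B|,\qquad\mu=\max_{j\in\mathcal B}\mu_j,\qquad\tau=\min_{j\notin\mathcal B}\tau_j,$$
with $\tau=T$ if $n=0$.

Since $1/\ell_j\lesssim\lambda^{1-s}\le\mu_j$, changing $k_j$ by at most $1/\ell_j$ changes $|k|$ by $O(\mu_j/(\lambda\ell_j))$. So (a) holds, and $|\xi|\sim\lambda$ at all nearby points.

On each fibre the phase is of Klein–Gordon type, with mass $M=|(k_j)_{j\in\mathcal B}|$. If $\mu>\nu$, then $M\ge\mu/2$ and we use (2.3), which applies because $n\le d-1$. If $\mu=\nu$, we use (2.2) and $(\lambda/\tau)^{1/2}\ge\nu$. In both cases (5.3) gives
$$\|U\|_{[T]}\lesssim\lambda^{d\varepsilon}\mathcal W^\gamma\|f\|_2,\qquad\mathcal W=\frac\lambda\mu\Big(\frac\lambda\tau\Big)^{n/2}\prod_{j\in\mathcal B}\ell_j\mu_j^{2-2s}.$$

If $\tau_j<T$, then $\ell_j<T$ and $\ell_j\mu_j^{2-2s}\lesssim\tau_j\lambda^{2-2s}\,\mu_j/\lambda$. So whenever $\tau_j<T$ for all $j\in\mathcal B$,
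$$\mathcal W\lesssim(\lambda/\tau)^{n/2}\prod_{j\in\mathcal B}\tau_j\lambda^{2-2s}.\tag{5.6}$$

Let $t_0=\min_j\tau_j$. We choose $\mathcal B$ according to the size of $t_0$.

1. If $t_0=T$, take $\mathcal B=\{j\}$ for any $j$ with $\ell_j<T$. Then $\mathcal W\le T\mu_j^{1-2s}\mathcal V$.
2. If $t_0\le\ell_*$, take $\mathcal B=\{j:\tau_j\le\ell_*\}$. Then $\tau\ge\ell_*$, so (5.4) and (5.6) give $\mathcal W\lesssim w^d$.
3. If $\ell_*<t_0<T$, take $\mathcal B=\{j\}$ with $\tau_j=t_0$. Then (5.6) gives $\mathcal W\lesssim t_0\lambda^{2-2s}(\lambda/t_0)^{(d-1)/2}$. This expression is monotone in $t_0$. Its values at $\ell_*$ and $T$ are $w^d$ and $T\lambda^{1-2s}\mathcal V$.

By (5.5), $\mathcal W\lesssim\lambda^{-\kappa}\mathcal V$ in all three cases. Choose $\varepsilon<\kappa\gamma/(2d)$. The resulting power gain absorbs the $O(\log^{2d}\lambda)$ terms. ∎

## 6. Proof of Theorem 3

### Trapping many modes

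Let $w$ now be either $\lambda^{1-2s/3}$ or $\lambda$. Put
$$\Delta=\lambda^{2-2s}/w,\qquad n=\lfloor w/\Delta\rfloor,\qquad k_j=(\lambda^2+j\lambda\Delta)^{1/2}\quad(1\le j\le n).$$
Then $n\to\infty$ as $\lambda\to\infty$, and
$$n\le\lambda^2,\quad\lambda^{-1}\le\Delta\le\lambda/n,\quad\sqrt n\,\Delta\le\lambda^{1-s},\quad\lambda\le k_j\le2\lambda,\quad|k_j-k_l|\ge\tfrac13\Delta|j-l|.$$

**Lemma 9.** *Fix $0<\eta<1/100$ and $A>0$, and put $R=\lambda^{12\eta}/\Delta$. For all large $\lambda$ there are a real $\phi\in C_c^\infty$, a set $S\subset\{1,\dots,n\}$ with $|S|\ge\lambda^{-\eta}n$, and functions $\psi_j\in C_c^\infty$ for $j\in S$, such that $|\phi|\le\lambda^{-s}$, $|\phi'|\le\lambda^{1-s}$ and*
$$\psi_j(y)=\cos(k_jy)\ \text{ for }|y|\le R,\qquad\|\psi_j\|_2^2\le\lambda^{15\eta}/\Delta,\qquad\|(H-k_j^2)\psi_j\|_2\le\lambda^{-A}.$$

*Proof.* We take $\phi$ even and equal to zero on $[-R,R]$. Let $u_j$ solve $Hu_j=k_j^2u_j$ with $u_j=\cos(k_jy)$ on that interval. The function
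$$z_j=e^{-ik_jy}e^\phi(u_j-iu_j'/k_j)$$
equals $1$ on $[-R,R]$ and satisfies
$$z_j'=\phi'e^{-2ik_jy}\,\overline{z_j}.$$
We define $\phi$ successively on the blocks $[R,2R),[2R,3R),\dots$, using the following claim.

*Claim.* Suppose $\phi$ has been defined to the left of a block $I=[y_0,y_0+R)$, and let $S_0$ be any set of indices. Then there is a choice of $\phi$ on $I$, smooth, compactly supported in the interior and obeying the required bounds, such that for at least half of the $j\in S_0$,
$$\sup_I|z_j|\le3\lambda^\eta|z_j(y_0)|,\qquad|z_j(y_0+R)|\le3\lambda^{-\eta}|z_j(y_0)|.\tag{6.1}$$

To prove the claim, let $\chi\ge0$ be a multiple of a fixed bump function rescaled to $I$, with $\int\chi=\eta\log\lambda$. Put $\theta_l=\arg z_l(y_0)$ and $\Theta_l=2(k_ly+\theta_l)$. With independent uniform signs $\varsigma_l$, set
$$\phi=\chi\sum_{l\in S_0}\varsigma_l\,k_l^{-1}\sin\Theta_l\quad\text{on }I.$$

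By Hoeffding's inequality, a sum $\sum_l\varsigma_l\beta_l$ of scalars or $2\times2$ matrices has size at most $(\log\lambda)(\sum_l|\beta_l|^2)^{1/2}$, except with probability $O(e^{-c\log^2\lambda})$. We impose this for only $\lambda^{O(1)}$ sums. We may therefore choose the signs so that all these bounds hold and at least half of the signs are $-1$.

First impose the bound for $\phi$ and $\phi'$ at the points of a sufficiently fine net of polynomial size. Since $|\phi'|+|\phi''|\le\lambda^{O(1)}$, we obtain on all of $I$
$$\lambda|\phi|+|\phi'|\lesssim(\log\lambda)^2\sqrt n/R\le(\log\lambda)^2\lambda^{1-s-12\eta}.$$
This gives the required bounds on $\phi$.

Next, $\zeta=e^{-i\theta_j}z_j$ is real at $y_0$ and solves
$$\zeta'=\Big(\varsigma_j\chi+\sum_l\varsigma_le_{lj}\Big)\bar\zeta,$$
where
$$e_{lj}=\chi\big(\mathbf 1_{l\ne j}\,e^{i(\Theta_l-\Theta_j)}+e^{-i(\Theta_l+\Theta_j)}\big)+\chi'k_l^{-1}e^{-i\Theta_j}\sin\Theta_l.$$
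Identify $\mathbb C$ with $\mathbb R^2$, and let $\mathsf E_{lj}$ be the matrix of the map $\zeta\mapsto e_{lj}\bar\zeta$. Put
$$\Gamma(y)=\exp\Big(-S_3\int_{y_0}^y\chi\Big),\qquad B_j=\sum_l\varsigma_l\,\Gamma^{-1}\mathsf E_{lj}\Gamma.$$
Then $|\Gamma^{\pm1}|\le\lambda^\eta$. If $\varsigma_j=-1$, we have $\zeta=\Gamma V\zeta(y_0)$, where $V'=B_jV$ and $V(y_0)=1$.

For every interval $I'\subset I$,
$$\Big|\int_{I'}\Gamma^{-1}\mathsf E_{lj}\Gamma\Big|\lesssim\frac{\lambda^{2\eta}\log^2\lambda}R\min\Big\{|I'|,\ \frac1{\Delta(1+|l-j|)}\Big\}.\tag{6.2}$$
For the two terms containing $\chi$, this follows from the trivial bound or one integration by parts, since their frequencies are $\gtrsim\Delta(1+|l-j|)$. For the term containing $\chi'$, it follows from the trivial bound, since $R\lambda\ge1$ and $\lambda\ge n\Delta$.

The squares of the minima in (6.2) have sum $O(|I'|/\Delta)$ over $l$. Impose Hoeffding's bound on $\int_{I'}B_j$ for all $j$ and all $I'\in\mathcal D_m$ with $2^m\le\lambda^{20}$. For these $m$,
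$$v_m(B_j)\le C\lambda^{2\eta}(\log\lambda)^3(R\Delta)^{-1/2}\le\lambda^{-3\eta}.$$
For $2^m>\lambda^{20}$ we have directly
$$v_m(B_j)\le R\|B_j\|_\infty2^{-m/2}\le\lambda^32^{-m/2}\le\lambda^{-2}2^{-m/4}.$$

So Lemma 7 applies with $\delta=\lambda^{-2\eta}$ and exponent $\eta/20$. It gives $|V|\le3$ and $|V(y_0+R)-1|\le2\lambda^{-2\eta}$. Since $\Gamma(y_0+R)=\operatorname{diag}(\lambda^{-\eta},\lambda^\eta)$ and $\zeta(y_0)$ is real, (6.1) follows whenever $\varsigma_j=-1$. This proves the claim.

Apply the claim on $N_0=N_0(A,\eta)$ consecutive blocks, each time keeping only the indices that satisfy (6.1). Put $\phi=0$ beyond these blocks. At least $2^{-N_0}n$ indices survive. For them, $|z_j|\le3\lambda^\eta$ everywhere, and $|z_j|\le(3\lambda^{-\eta})^{N_0}$ for $|y|\ge(N_0+1)R$.

Obtain $\psi_j$ by cutting off $u_j$ smoothly over a further length $R$ on each side. For $N_0$ large enough, this creates an error of at most $\lambda^{-A}$ in the equation. ∎

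### The coefficient and the data

Fix $A$ large in terms of $d$. Apply Lemma 9 along a sequence with $\eta\to0$ and $\lambda\to\infty$, for both choices of $w$. Translate the resulting configurations, including the supports of the $\psi_j$, into disjoint intervals, and let $\phi$ be the sum of the pieces.

Each piece has $C^{0,s}$ seminorm at most $2$. The supports are disjoint, so $\phi$ is bounded and lies in $C^{0,s}$. The substitution $dx=Z\,dy$ gives the coefficient $a=Z^2$ of Theorem 3.

We work with one configuration, centred at the origin. The symbols $\lessapprox$ and $\gtrapprox$ ignore factors $\lambda^{O(\eta)}$. All the claimed lower bounds are below $2$, so we may assume $0\le r\le2$.

For $\mathbf j\in S^d$ put
$$|\mathbf j|=j_1+\dots+j_d,\qquad\mathbf k_{\mathbf j}=(k_{j_1},\dots,k_{j_d}),\qquad\Psi_{\mathbf j}=\psi_{j_1}\otimes\dots\otimes\psi_{j_d}.$$
Then
$$|\mathbf k_{\mathbf j}|^2=d\lambda^2+\lambda\Delta|\mathbf j|.\tag{6.3}$$
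For $\mathcal N\subset S^d$ let $f=\sum_{\mathbf j\in\mathcal N}\Psi_{\mathbf j}$.

For $j\ne l$ we have $|k_j^2-k_l^2|\ge1$. Self-adjointness gives $|\langle\psi_j,\psi_l\rangle|\le2\lambda^{-A}\max_i\|\psi_i\|_2$, so the Gram matrix of the $\psi_j$ has norm $\lessapprox\Delta^{-1}$. Taking tensor powers, and interpolating between $r=0$ and $r=2$, we get
$$\|f\|_{H^r_L}\lessapprox\lambda^r|\mathcal N|^{1/2}\Delta^{-d/2}.$$

Let $\Phi(k)=|k|^2$ or $\Phi(k)=|k|$. By the spectral theorem, for $0\le t\le1$ the solution $e^{it\Phi(K)}f$ differs in $L^2$ by at most $\lambda^{C(d)-A}$ from
$$v(t)=\sum_{\mathbf j\in\mathcal N}e^{it\Phi(\mathbf k_{\mathbf j})}\Psi_{\mathbf j}.$$

Suppose that for all $t$ in a subset of $[0,1]$ of measure $\gtrsim1$ there is a function $g_t$ such that $|g_t|\le1$, its support has measure $\sim1/\mathcal V$, and
$$\Big|\int v(t)g_t\,dy\Big|\gtrsim|\mathcal N|/\mathcal V.\tag{6.4}$$
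In our examples $\mathcal V$ is polynomial in $\lambda$, so the $L^2$ error is negligible. By Hölder's inequality, the Strichartz estimate then forces
$$\lambda^r\gtrapprox(|\mathcal N|\Delta^d)^{1/2}\,\mathcal V^{-1/q}.\tag{6.5}$$

### Proof of assertion 2

Take $w=\lambda$. By pigeonholing there is a set $\mathcal N$ on which $|\mathbf j|$ is constant, with $|\mathcal N|\gtrapprox n^{d-1}$. By (6.3), all terms of $v$ then have the same time frequency. So $|v(t,y)|\ge|\mathcal N|/2$ for all $t$ and all $|y|\le c/\lambda$, and (6.4) holds with $\mathcal V=\lambda^d$.

Since $n\Delta\sim\lambda$ and $n\sim\lambda^{2s}$, (6.5) gives $\lambda^r\gtrapprox\lambda^{d\gamma-s}$. Letting $\eta\to0$ yields
$$r\ge d\gamma-s=\rho+\tfrac1p-s.$$

### Proof of assertions 1 and 3

Take $w=\lambda^{1-2s/3}$. Then $\Delta=w^2/\lambda$, and hence
$$k_j=\lambda+\tfrac12j\Delta+O(\Delta).\tag{6.6}$$
Let $c>0$ be a small constant. Put $h=n$ for the Schrödinger equation, and $h=\lceil c\lambda^{1/2}/\Delta\rceil$ for the wave equation. In the wave case $h\le n$ for large $\lambda$, because $s<3/4$.

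By pigeonholing, choose $\mathcal N$ with $|\mathcal N|\gtrapprox hn^{d-1}$ on which $|\mathbf j|$ lies among $h$ consecutive integers. Fix $\mathbf j^0\in\mathcal N$. For some real $\beta$,
$$\Phi(\mathbf k_{\mathbf j})-\Phi(\mathbf k_{\mathbf j^0})=\beta(|\mathbf j|-|\mathbf j^0|)+O(c)\qquad(\mathbf j\in\mathcal N).\tag{6.7}$$
For the Schrödinger equation this is exact, by (6.3). For the wave equation the Taylor remainder is $O(\Delta^2(h-1)^2/\lambda)=O(c^2)$.

The set of $t\in[0,1]$ for which $t\beta\equiv\vartheta\pmod{2\pi}$ with $|\vartheta|\le c$ has measure $\gtrsim c$. For such $t$, put $\mathbf e=(1,\dots,1)$ and
$$\Omega_t=\Big\{\Big(b-\frac{2\vartheta}\Delta\Big)\mathbf e+z:\ |b|\le\frac c{h\Delta},\ z\perp\mathbf e,\ |z|\le\frac cw\Big\}.$$
This set has measure $\sim1/\mathcal V$, where $\mathcal V=w^{d-1}h\Delta$. Its points satisfy $|y|\lesssim c/\Delta$, so it lies in $[-R,R]^d$.

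By (6.6) and (6.7), for $y\in\Omega_t$ and $\mathbf j\in\mathcal N$,
$$(\mathbf k_{\mathbf j}-\mathbf k_{\mathbf j^0})\cdot y+t\big(\Phi(\mathbf k_{\mathbf j})-\Phi(\mathbf k_{\mathbf j^0})\big)=O(c)\pmod{2\pi}.$$

Let $g_t$ be $e^{-i\mathbf k_{\mathbf j^0}\cdot y}$ times a fixed nonnegative bump function rescaled to $\Omega_t$. Expand each product of cosines in $v$ into $2^d$ exponentials.

* By the last display, the terms $e^{i\mathbf k_{\mathbf j}\cdot y}$ together contribute $\gtrsim|\mathcal N|/\mathcal V$ to (6.4).
* Every other term has frequency at distance at least $2\lambda$ from $\mathbf k_{\mathbf j^0}$. All widths of $\Omega_t$ are at least $c/w$, and $w/\lambda\to0$. So each such term contributes $o(1/\mathcal V)$.

Thus (6.4) holds. Since $|\mathcal N|\Delta^d\gtrapprox\mathcal V$, (6.5) gives $\lambda^r\gtrapprox\mathcal V^\gamma$.

For the Schrödinger equation $\mathcal V\sim w^d$, so
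$$r\ge d\gamma\Big(1-\frac{2s}3\Big)=\frac1p\Big(2-\frac{4s}3\Big).$$
For the wave equation $\mathcal V\gtrsim w^{d-1}\lambda^{1/2}$, so
$$r\ge\gamma\Big((d-1)\Big(1-\frac{2s}3\Big)+\frac12\Big)=\rho+\frac1p\Big(\frac{d-2}{d-1}-\frac{4s}3\Big).$$
This proves Theorem 3. ∎
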